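\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cp}{C_{per}(\R)}

\title[A short proof for a nonlocal monostable equation]{A short proof of existence and uniqueness for a nonlocal equation with periodic monostable nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a continuous probability density on $\R$ and $f$ a KPP nonlinearity that is periodic in $x$. Coville, D\'avila, and Mart\'inez proved that
$$
J\star u-u+f(x,u)=0,\quad u\ge0\quad\text{in }\R
$$
has a nontrivial periodic solution exactly when the principal eigenvalue of its linearization at zero is negative, and that for symmetric $J$ there is no other nontrivial bounded solution. We give short, elementary proofs of these results and of the existence of the eigenvalue. Uniqueness follows from one weighted $L^2$ estimate, which needs neither a uniform lower bound on the competing solution nor a decay rate for $J$.
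\end{abstract}

\maketitle

\section{Introduction}

When a population disperses by long jumps, the Laplacian in its reaction-diffusion model is often replaced by the operator $\M[u]=J\star u-u$; see \cite{HMMV}. In a periodic habitat the steady states then solve
\begin{equation}\label{eq}
\M[u]+f(x,u)=0\quad\text{in }\R .
\end{equation}
Our standing hypotheses are
\begin{equation}\label{J}
J\in C(\R),\qquad J\ge0,\qquad \int_\R J=1,
\end{equation}
and
\begin{equation}\label{f}
\left\{
\begin{aligned}
&f\in C(\R\times[0,\infty))\text{ is $2R$-periodic in $x$ and differentiable in $u$,}\\
&f(\cdot,0)\equiv0\text{ and }f_u(\cdot,0)\text{ is Lipschitz,}\\
&u\mapsto f(x,u)/u\text{ is strictly decreasing on $(0,\infty)$ for each $x$,}\\
&f\le0\text{ on }\R\times[M,\infty)\text{ for some }M>0.
\end{aligned}
\right.
\end{equation}
A \emph{solution} is a measurable function $u:\R\to[0,\infty)$ that satisfies \eqref{eq} at every point. It is \emph{trivial} if it vanishes a.e. Requiring \eqref{eq} only a.e.\ gives the same results up to null sets, as the appendix explains. We write $\Cp$ for the continuous $2R$-periodic functions.

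The following three theorems are due to Coville, D\'avila, and Mart\'inez \cite[Theorems 1.1--1.3]{CDM}. They are nonlocal counterparts of results of Berestycki, Hamel, and Roques \cite{BHR}. Our purpose is to prove them more simply.

\begin{theorem}\label{thm:ex}
Assume \eqref{J} and \eqref{f}, and let $\lambda_1$ be the principal eigenvalue of $-(\M+f_u(x,0))$ in $\Cp$. Equation \eqref{eq} has a nontrivial periodic solution if and only if $\lambda_1<0$, and in that case it has a positive solution $p\in\Cp$. If $\lambda_1\ge0$, every bounded solution vanishes identically.
\end{theorem}

The number $\lambda_1$ is defined by the next statement.

\begin{theorem}\label{thm:ev}
Assume \eqref{J} and let $a\in\Cp$ be Lipschitz. There is exactly one $\lambda_1\in\R$ for which
\begin{equation}\label{ev}
\M[\phi]+a(x)\phi=-\lambda_1\phi\quad\text{in }\R
\end{equation}
has a positive solution $\phi\in\Cp$. Every solution of \eqref{ev} in $\Cp$ is a multiple of $\phi$.
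\end{theorem}

\begin{theorem}\label{thm:un}
Assume \eqref{J}, \eqref{f}, and $J(-x)=J(x)$ for all $x$. Let $u$ be a bounded solution of \eqref{eq}.

{\rm(a)} If $\lambda_1<0$, then $u$ is trivial or $u\equiv p$.

{\rm(b)} If $\lambda_1\ge0$, then $u\equiv0$.
\end{theorem}

These statements are slightly stronger than the originals. In \cite{CDM} the kernel must be positive somewhere on each side of the origin, and the continuity of $p$ is obtained for concave $f$.

The main simplification concerns Theorem~\ref{thm:un}(a), where the difficulty is that $\inf u$ might be zero. In \cite{CDM} this is excluded by constructing Dirichlet eigenfunctions on intervals, proving variational formulas for the Dirichlet and periodic eigenvalues, and showing that the former converge to the latter, uniformly in the position of the interval. The comparison of $u$ with $p$ then uses a.e.\ limits of translates. The later extensions to higher dimensions in \cite{C,CDM2} give uniqueness among periodic solutions, where this difficulty does not arise; see also \cite{SZ}.

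We need none of these steps. For $\gamma>1$, the functions $(u-\gamma p)^+$ and $(p-\gamma u)^+$ each satisfy a linear inequality, and a direct estimate, Proposition~\ref{prop}, shows that they vanish. The closest earlier result is the inequality $\lambda_p\le\lambda_p'$ between generalized principal eigenvalues due to Berestycki, Coville, and Vo \cite{BCV}. They prove it for symmetric kernels of bounded range and, in dimension one, for symmetric kernels bounded by $C(1+|x-y|)^{-\alpha}$ with $\alpha>3/2$. This does not cover \eqref{J}. Proposition~\ref{prop} gives that inequality for every symmetric integrable convolution kernel.

The ingredients of the estimate are classical. We combine a Picone inequality, as in the uniqueness proof of Brezis and Oswald \cite{BO}, with a slowly varying weight, as in Caccioppoli and Shnol' estimates \cite{FLW}. What removes the decay condition is taking the supremum over all translates of the weight, that is, using a uniformly local norm in the spirit of Kato \cite{K}. For local self-adjoint equations, Rossi and Tough \cite{RT} also deduce uniqueness from a nonexistence statement.

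Theorem~\ref{thm:ev} is derived in \cite{CDM} from a Krein--Rutman theorem for noncompact operators \cite{EPS}. We prove it from the Arzel\`a--Ascoli theorem, by applying Wielandt's proof of the Perron--Frobenius theorem \cite{W} to the operators $w\mapsto (J\star w)/(t-a)$. Such auxiliary operators were used by B\"urger \cite{B}. The role of the nonintegrability of $1/(\max a-a)$ is known from \cite{HMMV,CDM,C}, and a max-min approach to nonlocal eigenvalues is developed in \cite{LCW}. In Theorem~\ref{thm:ex}, existence comes from the usual monotone iteration, with the barriers of \cite{BHR,CDM}. Nonexistence reduces to one pointwise inequality, with no maximum principle and no limit equation.

Sections~\ref{s:ev}, \ref{s:ex}, and \ref{s:un} contain the proofs of Theorems~\ref{thm:ev}, \ref{thm:ex}, and \ref{thm:un}, respectively. Positivity and the notion of solution are treated in the appendix. No result from the papers cited above is used.

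\section{Elementary spectral theory}\label{s:ev}

For bounded measurable $w$ we have
\begin{equation}\label{equi}
|J\star w(x+h)-J\star w(x)|\le\|J(\cdot+h)-J\|_{L^1}\|w\|_\infty ,
\end{equation}
so convolution with $J$ turns a uniformly bounded family into an equicontinuous one. Put $\sigma=\max a$. For $t>\sigma$ define an order-preserving linear operator on $\Cp$ by
$$
T_tw=\frac{J\star w}{t-a}.
$$
It depends continuously on $t$ in operator norm, and \eqref{ev} holds with $\lambda_1=1-t$ precisely when $T_t\phi=\phi$. We use the following standard fact, which also appears in \cite[Section 3]{CDM2} for the iterates of $J$.

\begin{lemma}\label{lem}
There are an integer $k\ge1$ and $c>0$ such that
$$
T_t^kw\ge c\int_{-R}^Rw\qquad\text{whenever $\sigma<t\le\sigma+1$ and $0\le w\in\Cp$.}
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ev}]
Let $\Sigma$ be the set of $t>\sigma$ such that $T_tw\ge w$ for some nonnegative $w\in\Cp$ with $\max w=1$. Evaluating at a maximum point of $w$ shows that $\Sigma\subset(\sigma,\sigma+1]$.

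The set $\Sigma$ is not empty. Indeed, if $a(x_0)=\sigma$ and $L$ is a Lipschitz constant of $a$, the lemma applied to $T_t1=1/(t-a)$ gives
$$
T_t^{k+1}1\ge c\int_{x_0-R}^{x_0+R}\frac{dx}{t-\sigma+L|x-x_0|}\ge1
$$
for $t$ close to $\sigma$. Then $w=1+T_t1+\dots+T_t^k1$ satisfies $T_tw-w=T_t^{k+1}1-1\ge0$.

Let $\mu=\sup\Sigma$, and take $t_n\in\Sigma$ tending to $\mu$, with corresponding functions $w_n$. The functions $v_n=T_{t_n}w_n$ satisfy $T_{t_n}v_n\ge v_n\ge w_n$. They are uniformly bounded, and equicontinuous by \eqref{equi}. A subsequence therefore converges uniformly to some $\phi\ge0$ with $\max\phi\ge1$ and $T_\mu\phi\ge\phi$.

Suppose that $T_\mu\phi\ne\phi$, and put $v=T_\mu^k\phi\ge\phi$. By the lemma, $T_\mu v-v=T_\mu^k(T_\mu\phi-\phi)$ has a positive minimum. Hence $T_tv\ge v$ for some $t>\mu$, contrary to the definition of $\mu$. Thus $T_\mu\phi=\phi$, and the lemma gives $\phi=T_\mu^k\phi>0$. This solves \eqref{ev} with $\lambda_1=1-\mu$.

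Now let $\psi\in\Cp$ satisfy $\M[\psi]+a\psi=-\lambda\psi$. With $s=\max(\psi/\phi)$, the function $w=s\phi-\psi$ is nonnegative and vanishes at some point $x_1$. Hence
$$
0\le J\star w(x_1)=(\M[w]+aw)(x_1)=(\lambda-\lambda_1)\psi(x_1).
$$
If $\psi>0$, this gives $\lambda\ge\lambda_1$, and exchanging $\phi$ and $\psi$ gives $\lambda=\lambda_1$. Finally, if $\lambda=\lambda_1$ and $\psi$ is of arbitrary sign, then $0=w(x_1)=T_\mu^kw(x_1)\ge c\int_{-R}^Rw$, so $\psi=s\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem}]
Choose a continuous, compactly supported $j$ with $0\le j\le J$ that is positive on an interval $(\alpha,\beta)$. Its $k$-fold convolution $j_k$ is continuous and positive on $(k\alpha,k\beta)$. Fix $k$ with $k(\beta-\alpha)>2R$. Then $j_k\ge c_0>0$ on some interval of length $2R$. Since $t-a\le B:=\sigma+1-\min a$ and $w$ is periodic,
\[
T_t^kw\ge B^{-k}j_k\star w\ge B^{-k}c_0\int_{-R}^Rw.\qedhere
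\]
\end{proof}

\section{Existence and nonexistence of solutions}\label{s:ex}

From now on $a=f_u(\cdot,0)$ and $\phi$ is the positive eigenfunction, so that
$$
J\star\phi=(1-a-\lambda_1)\phi .
$$
Set $F(x,s)=s-f(x,s)$ and, for $s>0$, $q(x,s)=F(x,s)/s$. Equation \eqref{eq} becomes
$$
J\star u=F(x,u).
$$
By \eqref{f}, the function $q$ is continuous, periodic in $x$, and strictly increasing in $s$, with $q(x,M)\ge1$. As $s\downarrow0$ it decreases to $1-a(x)$, uniformly in $x$ by Dini's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Suppose that $\lambda_1<0$. For $r>0$, the intermediate value theorem gives a number $H(x,r)>0$ with $F(x,H(x,r))=r$. Since $q(x,s)-r/s$ is strictly increasing in $s$,
\begin{equation}\label{sign}
F(x,s)-r\ \text{ has the same sign as }\ s-H(x,r)\qquad\text{for all }s>0.
\end{equation}
Thus $H$ is uniquely defined, periodic in $x$, and increasing in $r$. It is continuous, because \eqref{sign} shows that the sets $\{H<s\}$ and $\{H>s\}$ are open.

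Choose $\eps>0$ so small that $\eps\phi\le M$ and $q(x,\eps\phi)\le1-a-\lambda_1$. Then
$$
F(x,\eps\phi)\le J\star(\eps\phi),\qquad F(x,M)\ge J\star M .
$$
By \eqref{sign}, the order-preserving map $G(w)=H(\cdot,J\star w)$ satisfies $G(\eps\phi)\ge\eps\phi$ and $G(M)\le M$. The iterates $G^n(M)$ therefore decrease to a periodic function $p\ge\eps\phi$. Dominated convergence gives $p=H(\cdot,J\star p)$. Hence $p$ solves \eqref{eq}, and it is continuous by \eqref{equi}.

Suppose next that $\lambda_1\ge0$, and that $u$ is a bounded solution with $\gamma:=\sup(u/\phi)>0$. At every point,
\begin{equation}\label{non}
F(x,u)=J\star u\le\gamma J\star\phi\le(1-a)\gamma\phi .
\end{equation}
Take $x_n$ with $u(x_n)/\phi(x_n)\to\gamma$ and, passing to a subsequence, $x_n\to\bar x$ modulo $2R$. Then $u(x_n)\to s:=\gamma\phi(\bar x)>0$, and \eqref{non} gives $q(\bar x,s)\le1-a(\bar x)$. This is impossible, since $q(\bar x,\cdot)$ increases strictly from the value $1-a(\bar x)$. So every bounded solution is zero. This includes all periodic solutions, which are automatically bounded (see the appendix).
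\end{proof}

\section{Uniqueness for symmetric kernels}\label{s:un}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
Only (a) remains to be proved. Let $u$ be a nontrivial bounded solution. It is positive at every point (see the appendix). Fix $\gamma>1$. By continuity and periodicity,
$$
\delta:=\min\big\{q(x,s)-q(x,s/\gamma)\ :\ x\in\R,\ \min p\le s\le\sup(u+p)\big\}>0 .
$$
Let $(v,w)$ be either of the pairs $(u,p)$ and $(p,u)$, and put $z=(v-\gamma w)^+$.

At a point where $z>0$ we have $w<v/\gamma$ and $v=\max(u,p)\ge\min p$. Therefore $q(x,v)\ge q(x,w)+\delta$, and
$$
J\star z\ge J\star v-\gamma J\star w=q(x,v)v-\gamma q(x,w)w\ge q(x,w)z+\delta v .
$$
Since $v\ge z$ and $q(x,w)=(J\star w)/w$, we obtain
\begin{equation}\label{sub}
J\star z\ge\Big(\frac{J\star w}{w}+\delta\Big)z\quad\text{in }\R,
\end{equation}
the inequality being obvious where $z=0$. Proposition~\ref{prop} below gives $z\equiv0$. Thus $u\le\gamma p$ and $p\le\gamma u$ for every $\gamma>1$, and so $u\equiv p$.
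\end{proof}

\begin{proposition}\label{prop}
Let $J\ge0$ be symmetric and integrable, and let $w>0$ be measurable with $J\star w$ finite. If a bounded measurable function $z\ge0$ satisfies \eqref{sub} for some $\delta>0$, then $z\equiv0$.
\end{proposition}

\begin{proof}
By dominated convergence we can fix $\eps>0$ such that
$$
\theta:=\int_\R J(h)\big(1-e^{-\eps|h|}\big)\,dh<\delta .
$$
Since $z$ is bounded, so is the function
$$
E(\xi)=\int_\R z(x)^2e^{-2\eps|x-\xi|}\,dx .
$$
Fix $\xi\in\R$ and write $\eta(x)=e^{-\eps|x-\xi|}$ and $\psi=z\eta$. Integrate the inequality
$$
2\psi(x)\psi(y)\le\frac{w(y)}{w(x)}\psi(x)^2+\frac{w(x)}{w(y)}\psi(y)^2
$$
against $J(x-y)\,dx\,dy$. By the symmetry of $J$, the result is
\begin{equation}\label{picone}
\int_\R\psi\,(J\star\psi)\le\int_\R\frac{J\star w}{w}\,\psi^2 .
\end{equation}
Now multiply \eqref{sub} by $z\eta^2$ and integrate. All terms are finite, because the left side is. Using \eqref{picone} and then $\eta(x-h)\ge e^{-\eps|h|}\eta(x)$, we find
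\begin{align*}
\delta E(\xi)&\le\int_\R z\eta^2\,(J\star z)-\int_\R\psi\,(J\star\psi)\\
&=\int_\R J(h)\int_\R z(x)z(x-h)\,\eta(x)\big(\eta(x)-\eta(x-h)\big)\,dx\,dh\\
&\le\int_\R J(h)\big(1-e^{-\eps|h|}\big)\int_\R z(x)z(x-h)\,\eta(x)^2\,dx\,dh .
\end{align*}
By the Cauchy--Schwarz inequality, the last inner integral is at most $\sqrt{E(\xi)E(\xi-h)}\le\sup E$. As $\xi$ was arbitrary,
$$
\delta\sup E\le\theta\sup E .
$$
Hence $E\equiv0$ and $z=0$ a.e. Then \eqref{sub} gives $\delta z\le J\star z=0$ everywhere.
\end{proof}

\begin{remark}
The arguments of this section work unchanged in $\R^N$. They use periodicity only to ensure that $p$ lies between two positive constants and that $\delta>0$.
\end{remark}

\section*{Appendix}

We check three routine facts used above.

\smallskip
\emph{If $J$ is symmetric, a nontrivial bounded solution $u$ is positive everywhere.}
The set $Z=\{J\star u=0\}$ is closed by \eqref{equi}, and it contains $\{u=0\}$ by \eqref{eq}. Let $I$ be an open interval on which $J>0$. If $x\in Z$, then $u=0$ a.e.\ on $x+I$ and on $x-I$, so both intervals lie in the closed set $Z$. Applying this twice shows that $Z$ contains the neighborhood $x+I-I$ of $x$. Thus $Z$ is open and closed. Since $Z=\R$ would give $u=0$ a.e., the set $Z$ is empty.

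\smallskip
\emph{A periodic solution $u$ is bounded by $M$.}
Since $J\star u$ is finite, $u$ is locally integrable. Put $z=(u-M)^+$. Where $u>M$ we have $J\star u=F(x,u)>u$, and hence $J\star z>z$. Elsewhere $J\star z\ge0=z$. But $J\star z$ and $z$ have the same integral over a period, so $u\le M$ a.e. Then $F(x,u)=J\star u\le M$, which forces $u\le M$ wherever \eqref{eq} holds.

\smallskip
\emph{Null sets.}
Suppose that a bounded measurable $u\ge0$ satisfies \eqref{eq} only a.e. On the exceptional set, redefine $u(x)$ as $H(x,J\star u(x))$ if $J\star u(x)>0$, and as $0$ otherwise. (The definition of $H$ does not involve $\lambda_1$.) This leaves $J\star u$ unchanged and produces a bounded solution at every point, to which the theorems apply. The alternative ``$u\equiv0$'' in \cite[Theorem 1.3(a)]{CDM} must be understood a.e., as it is here: for $f=u(2-u)$, the indicator function of a point solves \eqref{eq} everywhere.

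\end{document}
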